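\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathsf C}
\newcommand{\cS}{\mathcal S}
\newcommand{\pb}{\mathbin{\Box_B}}
\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\pw}[1]{A^{\Box #1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\CatMon}{\mathsf{CatMon}_{\mathcal S}(\mathsf C)}
\newcommand{\Xmod}{\mathsf{Xmod}_{\mathcal S}(\mathsf C)}

\begin{document}

\title[Crossed modules of monoids via naturality]
{Crossed modules of monoids\\ via one natural transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
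B\"ohm proved that, for a suitable class of spans in a monoidal category,
relative categories of monoids are equivalent to relative crossed modules of
monoids. We give a short proof of this theorem under its original hypotheses.
It rests on two observations:
\begin{itemize}
\item[-] the canonical morphisms whose invertibility the theorem requires are
components of one natural transformation, from tensoring with the kernel to
pulling back along the source morphism;
\item[-] in the coordinates given by this transformation, composition is the
multiplication of the kernel, so the category axioms follow from its monoid
axioms.
\end{itemize}
\end{abstract}

\maketitle

\section*{Introduction}

Whitehead's crossed modules \cite{Whitehead} carry the same information as
categories internal to groups. The arrows of the category associated to a
crossed module $Y\to B$ form the semidirect product of $Y$ and $B$, and two
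arrows are composed by multiplying their $Y$-components. A proof of this
equivalence was published by Brown and Spencer \cite{BrownSpencer}. It was
extended to semi-abelian categories by Janelidze \cite{Janelidze} and to
Schreier internal categories of monoids by Patchkoria \cite{Patchkoria}.
Crossed modules of groupoids are treated in \cite{BrownIcen}, and those of Hopf
algebras in \cite{FLV,GSV}.

In \cite{BohmI,BohmII}, B\"ohm developed a common theory for monoids in an
arbitrary monoidal category, with pullbacks replaced by pullbacks relative to a
class of spans. It covers small categories and bimonoids. Its main result
\cite[Theorem 3.10]{BohmII} is an equivalence between
\begin{itemize}
\item[-] relative categories of monoids for which certain morphisms
$q_1,q_2,\dots$ are invertible, and
\item[-] relative crossed modules of monoids, whose definition asks for the
invertibility of other morphisms $f,b_1,b_2,\dots$.
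\end{itemize}
The proof in \cite{BohmII}, which is the only one known to us in this
generality, constructs a pair of inverse equivalences for split epimorphisms,
lifts it to reflexive graphs, and restricts it to categories. Much of the work
goes into comparing the two lists of invertibility conditions. This is done in
\cite[Lemmas 3.1 and 3.4]{BohmII} by means of a third family $h_n$, two
arguments passing from higher to lower indices, and an identity between
composites of the $b_n$ and of the $q_n$. Our aim is to prove the same theorem
without these steps.

Section \ref{sec:prelim} recalls the setting. In Section \ref{sec:theta} we
consider two endofunctors on a category of objects over $B$: tensoring with the
kernel $Y$, and pulling back along the source morphism. They are related by a
natural transformation $\theta$. The $b_n$ are the components of $\theta$ along
the orbit of $B$ under the first functor, and the $q_n$ are its components
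along the orbit under the second. The two lists of conditions are therefore
equivalent for a formal reason. In Section \ref{sec:main} we use $\theta$ to
deduce the category axioms from the monoid axioms of $Y$. It then remains to
check that one functor, the semidirect product, is fully faithful and
essentially surjective.

This functor is the one used in \cite{BohmII}, and the formula for the
composition is the classical one of \cite{BrownSpencer,Patchkoria}. The
components of $\theta$ at arbitrary objects occur, for spans and for comonoids,
in \cite[Examples 1.2 and 3.3]{BohmII}. Our contribution is to base the general
proof on their naturality. We use no result of \cite{BohmII}, and we reprove the
two elementary lemmas that we take from \cite{BohmI}. The only quoted result in
the proof is Beck's description of distributive laws \cite{Beck}. Statement
numbers in \cite{BohmI,BohmII} refer to the arXiv versions of March 2018.

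\section{Monoids and relative pullbacks}\label{sec:prelim}

We work in a monoidal category $\C$ with unit $I$ and suppress its coherence
isomorphisms. As in \cite{BohmII}, a dot denotes composition, juxtaposition
denotes the monoidal product, and $m$ and $u$ denote the multiplication and the
unit of any monoid. For morphisms $\phi:X\to M$ and $\psi:X'\to M$ to a monoid
we put
$$
\phi*\psi:=m.\phi\psi:XX'\to M .
$$
Juxtaposition binds more strongly than the dot, and the dot more strongly than
$*$. The operation $*$ is associative with unit $u$. It satisfies
$(\phi*\psi).vw=\phi.v*\psi.w$, and $h.(\phi*\psi)=h.\phi*h.\psi$ for every
monoid morphism $h$.

A \emph{distributive law} between monoids $B$ and $Y$ is a morphism $x:BY\to YB$
such that
$$
x.m1=1m.x1.1x,\quad x.u1=1u,\quad x.1m=m1.1x.x1,\quad x.1u=u1 .
$$
It makes $YB$ a monoid with multiplication $mm.1x1$ and unit $uu$. Then
$j:=1u:Y\to YB$ and $i:=u1:B\to YB$ are monoid morphisms, and
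\begin{equation}\label{eq:beck}
j*i=1,\qquad i*j=x .
\end{equation}
Conversely, every monoid structure on $YB$ for which $j$ and $i$ are monoid
morphisms with $j*i=1$ is induced in this way by the distributive law $i*j$.
This is Beck's correspondence \cite{Beck}; for its formulation in a monoidal
category see also \cite[Lemmas 1.4 and 1.5]{BohmI}.

\begin{lemma}[{cf.\ \cite[Corollary 1.7]{BohmI}}]\label{lem:fact}
Let $Y\xrightarrow{\phi}M\xleftarrow{\psi}C$ and
$Y\xrightarrow{\phi'}N\xleftarrow{\psi'}C$ be monoid morphisms such that
$q:=\phi*\psi$ is invertible. Then $h:=(\phi'*\psi').q^{-1}$ satisfies
$h.\phi=\phi'$ and $h.\psi=\psi'$, and any monoid morphism with these two
properties equals $h$. Moreover, $h$ is a monoid morphism if and only if
$h.(\psi*\phi)=\psi'*\phi'$.
\end{lemma}

\begin{proof}
Precomposing $h.q=\phi'*\psi'$ with $1u$ and with $u1$ gives the two equations,
so $h$ is unital. A monoid morphism satisfying them takes $q$ to $\phi'*\psi'$
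and $\psi*\phi$ to $\psi'*\phi'$. For the remaining implication put
$z:=q^{-1}.(\psi*\phi)$. Then $q*q=(\phi*\phi*\psi*\psi).1z1=q.mm.1z1$, and the
hypothesis reads $(\phi'*\psi').z=\psi'*\phi'$. Hence
$$
h.m.qq=(\phi'*\phi'*\psi'*\psi').1z1=\phi'*\psi'*\phi'*\psi'=m.hh.qq ,
$$
and $qq$ is invertible.
\end{proof}

We write a span as a pair $(\phi,\psi)$ of morphisms with a common domain.
Throughout, $\cS$ is a \emph{monoidal admissible class} of spans in $\C$
\cite[Definitions 2.1 and 2.5]{BohmI}. This means the following.
\begin{itemize}
\item[] (POST) If $(\phi,\psi)\in\cS$ then $(v.\phi,w.\psi)\in\cS$ for all
$v,w$.
\item[] (PRE) If $(\phi,\psi)\in\cS$ then $(\phi.h,\psi.h)\in\cS$ for all $h$.
\item[] (MON) $(1_I,1_I)\in\cS$, and if $(\phi,\psi),(\phi',\psi')\in\cS$ then
$(\phi\phi',\psi\psi')\in\cS$.
\end{itemize}
A \emph{relative pullback} of $A\xrightarrow{s}B\xleftarrow{g}C$
\cite[Definition 3.1]{BohmI} is a span $(p_1,p_2)\in\cS$, with domain denoted by
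$A\pb C$, which satisfies $s.p_1=g.p_2$ and has two further properties.
\begin{itemize}
\item[-] \emph{Universality.} For each $(\phi,\psi)\in\cS$ with $s.\phi=g.\psi$
there is a unique morphism $\pair\phi\psi$ to $A\pb C$ whose \emph{components},
that is, composites with $p_1$ and $p_2$, are $\phi$ and $\psi$.
\item[-] \emph{Reflection.} If $(p_1.h,w)$ and $(p_2.h,w)$ lie in $\cS$ then so
does $(h,w)$. If $(w,p_1.h)$ and $(w,p_2.h)$ lie in $\cS$ then so does $(w,h)$.
\end{itemize}
By (PRE) and universality, every morphism to $A\pb C$ is determined by its
components. We write $v\bx w:=\pair{v.p_1}{w.p_2}$. Our standing assumption is
\cite[Assumption 4.1]{BohmI}:
\begin{equation}\label{eq:ass}
A\pb C \text{ exists whenever } (1_A,s)\in\cS \text{ and } (g,1_C)\in\cS .
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemma 3.4, Proposition 3.7]{BohmI}}]\label{lem:pb}
Let $A\pb C$ be a relative pullback of $s$ and $g$.
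\begin{itemize}
\item[(1)] If $(v,1_A)\in\cS$ then $(v.p_1,1)\in\cS$. If $(1_C,w)\in\cS$ then
$(1,w.p_2)\in\cS$.
\item[(2)] If $s$ and $g$ are monoid morphisms, then $A\pb C$ has a unique
monoid structure for which $p_1$ and $p_2$ are monoid morphisms. A morphism
from a monoid to $A\pb C$ is a monoid morphism if and only if its components
are.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $(v.p_1,p_1)\in\cS$ by (PRE) and $(v.p_1,p_2)\in\cS$ by (POST), so
reflection applies. The second claim is symmetric.

(2) We must take $m:=\pair{p_1*p_1}{p_2*p_2}$ and $u:=\pair uu$, which exist by
(MON) and (POST). All the required equations hold componentwise.
\end{proof}

By part (2), relative pullbacks in the category of monoids, with respect to the
spans whose underlying spans lie in $\cS$, are computed in $\C$.

By a \emph{graph} we mean monoid morphisms $i:B\to A$ and $s,t:A\to B$ such that
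$s.i=1=t.i$ and $(1_A,s),(t,1_A)\in\cS$. Then $(1_B,1_B)=(s.i,s.i)\in\cS$ by
(PRE) and (POST). Put $\pw0:=B$ and $t_0:=1$. Inductively, let
$\pw{(n+1)}:=A\pb\pw n$ be the relative pullback of $s$ and $t_n$, and put
$t_{n+1}:=t.p_1$. These pullbacks exist by Lemma \ref{lem:pb}~(1). We take
$A\pb B$ to be $A$, with projections $(1,s)$.

A \emph{relative category of monoids} \cite[Definition 4.9]{BohmI} is a graph
with a monoid morphism $d:A\pb A\to A$, the \emph{composition}, such that
\begin{equation}\label{eq:cat}
\begin{gathered}
s.d=s.p_2,\qquad t.d=t.p_1,\qquad d.\pair{i.t}1=1=d.\pair1{i.s},\\
d.(1\bx d)=d.(d\bx 1).
\end{gathered}
\end{equation}
The last equation has domain $\pw3=A\pb(A\pb A)$, on which $d\bx1$ stands for
$\pair{d.(1\bx p_1)}{p_2.p_2}$. A \emph{relative functor} is a pair of monoid
morphisms $\beta:B\to B'$ and $\alpha:A\to A'$ which commute with $i$, $s$ and
$t$ and satisfy $\alpha.d=d'.(\alpha\bx\alpha)$.

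The \emph{kernel} of a graph is the relative pullback $A\pb I$ of $s$ and $u$.
We denote its projections by $p_A$ and $p_I$. For $n\geq0$ put
\begin{equation}\label{eq:q}
q_{n+1}:=\pair{p_A}{u.p_I}*\pair{i.t_n}1\ :\ (A\pb I)\pw n\to\pw{(n+1)} .
\end{equation}
In particular $q_1=p_A*i$. These are the morphisms of
\cite[Lemma 3.1~(3)]{BohmII}. There the second factor is written
$i\bx1\bx\cdots\bx1$, and the first is written $(1\bx i\bx\cdots\bx i).p_A$,
which agrees with ours because $i.s.p_A=u.p_I$.

\section{Monoidal products versus relative pullbacks}\label{sec:theta}

A \emph{pre-crossed datum} $(B,Y,e,k,x)$ consists of monoids $B$ and $Y$, monoid
morphisms $e:Y\to I$ and $k:Y\to B$, and a distributive law $x:BY\to YB$, such
that
\begin{itemize}
\item[(a$'$)] the spans $(k,1_Y)$, $(1_Y,e)$ and $(1_B,1_B)$ lie in $\cS$;
\item[(b$'$)] $e1.x=1e$ and $m.k1.x=m.1k$.
\end{itemize}
Fix such a datum. Let $A:=YB$ be the monoid induced by $x$, with $j$ and $i$ as
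in \eqref{eq:beck}, and put
$$
s:=u.e*1_B=e1_B,\qquad t:=k*1_B .
$$
Then $s.j=u.e$, $t.j=k$ and $s.i=1=t.i$. By Lemma \ref{lem:fact} and
\eqref{eq:beck}, condition (b$'$) says precisely that $s$ and $t$ are monoid
morphisms. By (a$'$), (MON) and (POST), the spans $(1_A,s)$ and $(t,1_A)$ lie in
$\cS$. We call the resulting graph \emph{the graph of the datum}.

Let $\C_B$ be the full subcategory of the slice category $\C/B$ whose objects
are the pairs $(C,g:C\to B)$ with $(g,1_C)\in\cS$. It has two endofunctors
\begin{align*}
T(C,g)&:=(YC,\ k*g), & Th&:=1_Yh,\\
R(C,g)&:=(A\pb C,\ t.p_1), & Rh&:=1\bx h .
\end{align*}
The first takes values in $\C_B$ by (MON) and (POST), the second by Lemma
\ref{lem:pb}~(1). The span $(1_Yg,e1_C)$ is the monoidal product of $(1_Y,e)$
and $(g,1_C)$, so it lies in $\cS$. Since $s.1_Yg=eg=g.e1_C$, it induces a
morphism $\theta_g:=\pair{1_Yg}{e1_C}$:
$$
\xymatrix@R=16pt{
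YC \ar@/^1pc/[rrd]^-{e1} \ar@/_1pc/[rdd]_-{1g} \ar@{-->}[rd]^-{\theta_g} \\
& A\pb C \ar[r]_-{p_2} \ar[d]^-{p_1} & C \ar[d]^-g \\
& YB \ar[r]_-{e1} & B.}
$$

\begin{lemma}\label{lem:theta}
The morphisms $\theta_g$ form a natural transformation $\theta:T\to R$. If $g$
is a monoid morphism, then
\begin{equation}\label{eq:theta}
\theta_g=\pair j{u.e}*\pair{i.g}1 .
\end{equation}
\end{lemma}

\begin{proof}
We have $t.p_1.\theta_g=(k*1).1g=k*g$, so $\theta_g$ is a morphism in $\C_B$.
For $h:(C,g)\to(C',g')$ in $\C_B$, both $Rh.\theta_g$ and $\theta_{g'}.Th$ have
the components $1_Yg$ and $eh$. Finally, the two factors in \eqref{eq:theta}
exist by (POST), and their product has the components $j*i.g=1_Yg$ and
$u.e*1_C=e1_C$.
\end{proof}

The orbits of the object $O:=(B,1_B)$ under our two functors are
$$
T^nO=(Y^nB,\ k*\cdots*k*1_B),\qquad R^nO=(\pw n,\ t_n).
$$
The morphisms $f$ of \cite[Theorem 1.1~(c$'$)]{BohmII} and $b_{n+1}$ of
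\cite[Lemma 3.4~(2)]{BohmII} are defined there by the same components as
\begin{equation}\label{eq:fb}
\begin{aligned}
f&:=\theta_{(I,u)}=\pair je &&:\ Y\to A\pb I,\\
b_{n+1}&:=\theta_{T^nO} &&:\ Y^{n+1}B\to A\pb Y^nB\qquad(n\geq0).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:orbits}
Suppose that $f$ is invertible. Then all the $b_n$ are invertible if and only if
all the morphisms $q_n$ of the graph of the datum are invertible.
\end{proposition}

\begin{proof}
Comparing \eqref{eq:q} with \eqref{eq:theta} gives $q_{n+1}.f1=\theta_{R^nO}$.
So the claim is that $\theta$ is invertible at every $T^nO$ if and only if it is
invertible at every $R^nO$.

Suppose that $T^nO\cong R^nO$ in $\C_B$, as is the case for $n=0$. By
naturality, $\theta$ is invertible at one of these objects if and only if it is
invertible at the other. When it is, $T^{n+1}O\cong RT^nO\cong R^{n+1}O$. By
induction, either condition implies the other.
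\end{proof}

\section{Relative categories versus crossed modules}\label{sec:main}

\subsection{Composition as multiplication in the kernel}

We keep the datum and the notation of Section \ref{sec:theta}. Note that
$TO=(A,t)=RO$. We abbreviate
$$
b:=b_2=\theta_t:YA\to A\pb A,\qquad \mu:=m1_B=j*1_A:YA\to A .
$$
When $b$ is invertible, the \emph{Peiffer condition} is the commutativity of
\begin{equation}\label{eq:peiffer}
\vcenter{\xymatrix@C=32pt{
YBY \ar[r]^-{u111uu} \ar[d]_-{1x} &
(Y^2B)^2 \ar[r]^-{bb} &
(A\pb A)^2 \ar[r]^-m &
A\pb A \ar[d]^-{b^{-1}} \\
Y^2B \ar[r]_-{m1} & YB && Y^2B. \ar[ll]^-{m1}}}
\end{equation}

\begin{proposition}\label{prop:d}
Suppose that $b_2$ and $b_3$ are invertible. The graph of the datum extends to a
relative category of monoids if and only if \eqref{eq:peiffer} commutes. In this
case its composition is necessarily $d=\mu.b^{-1}$.
\end{proposition}

\begin{proof}
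By \eqref{eq:theta}, $b=j_2*i_2$ for the monoid morphisms $j_2:=\pair j{u.e}$
and $i_2:=\pair{i.t}1$. Since $j_2=\pair1{i.s}.j$, the unit laws force any
composition to take $j_2$ to $j$ and $i_2$ to $1_A$. By Lemma \ref{lem:fact} the
only candidate is $d:=\mu.b^{-1}$, and it is a monoid morphism if and only if
$$
d.(i_2*j_2)=1_A*j .
$$
This equation is \eqref{eq:peiffer}. Indeed, the top row of that diagram is
$b.u1_A*b.1_Yu=i_2*j_2$, and its lower left path is $\mu.1x=j*i*j=1_A*j$. It
remains to check that $d$ satisfies \eqref{eq:cat}. Recall that $b$ has the
components $1_Yt$ and $e1_A$.

\emph{Source and target.} As $e$ and $k$ are multiplicative,
$$
s.d.b=ee1_B=s.p_2.b,\qquad t.d.b=k*k*1_B=t.p_1.b .
$$

\emph{Units.} We have $d.i_2=1$ by Lemma \ref{lem:fact}. Comparing components
gives $\pair1{i.s}=b.1_Yi$, so $d.\pair1{i.s}=\mu.1_Yi=j*i=1$.

\emph{Associativity.} The morphism $w:=Rb.b_3:Y^2A\to\pw3$ is invertible. For
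any $h:R^2O\to RO$ in $\C_B$, the naturality of $\theta$ gives
$(1\bx h).w=b.1_Y(h.b)$. Taking $h=d$ and $h=p_1$, we get
$$
(1\bx d).w=b.1_Y\mu,\qquad (1\bx p_1).w=b.1_{Y^2}t .
$$
Hence the components of $(d\bx1).w$ are
$$
\mu.1_{Y^2}t=1_Yt.m1_A
\qquad\text{and}\qquad
p_2.p_2.w=ee1_A=e1_A.m1_A .
$$
That is, $(d\bx1).w=b.m1_A$. Therefore $d.(1\bx d).w=\mu.1_Y\mu$ and
$d.(d\bx1).w=\mu.m1_A$. These agree by the associativity of $Y$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}[{\cite[Theorem 3.10]{BohmII}}]\label{thm:main}
Let $\cS$ be a monoidal admissible class of spans in a monoidal category $\C$,
satisfying \eqref{eq:ass}. Then the two categories below are equivalent.
\begin{itemize}
\item[-] $\CatMon$, whose\\
\underline{objects} are the relative categories of monoids for which the
morphisms $q_n$ of \eqref{eq:q} are invertible for all $n>0$;\\
\underline{morphisms} are the relative functors.
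\smallskip
\item[-] $\Xmod$, whose\\
\underline{objects} are the data $(B,Y,e,k,x)$ satisfying {\rm(a$'$)} and
{\rm(b$'$)} of Section \ref{sec:theta}, together with
\begin{itemize}
\item[(c$'$)] the morphisms $f$ and $b_n$ of \eqref{eq:fb} are invertible for
all $n>0$,
\item[(d$'$)] the diagram \eqref{eq:peiffer} commutes;
\end{itemize}
\underline{morphisms} are the pairs of monoid morphisms $\beta:B\to B'$ and
$y:Y\to Y'$ with $e'.y=e$, $k'.y=\beta.k$ and $x'.\beta y=y\beta.x$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The functor.} Send an object of $\Xmod$ to its graph, with the composition
of Proposition \ref{prop:d}. This is an object of $\CatMon$ by Proposition
\ref{prop:orbits}.

For any monoid morphisms $\beta:B\to B'$ and $y:Y\to Y'$, consider
$\alpha:=y\beta=j'.y*i'.\beta$. By Lemma \ref{lem:fact} and \eqref{eq:beck}, we
have $\alpha.j=j'.y$ and $\alpha.i=i'.\beta$, and
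\begin{equation}\label{eq:alpha}
\alpha\text{ is a monoid morphism}\iff y\beta.x=x'.\beta y .
\end{equation}
If $(\beta,y)$ is a morphism in $\Xmod$, then also $s'.\alpha=e\beta=\beta.s$
and $t'.\alpha=\beta.k*\beta=\beta.t$. Both $(\alpha\bx\alpha).b$ and
$b'.y\alpha$ then have the components $y(\beta.t)$ and $e\alpha$, so
$$
d'.(\alpha\bx\alpha).b=\mu'.y\alpha=j'.y*\alpha=\alpha.\mu=\alpha.d.b .
$$
Thus $(\beta,\alpha)$ is a relative functor, and
$(\beta,y)\mapsto(\beta,y\beta)$ defines a functor $\Xmod\to\CatMon$.

\emph{It is fully faithful.} Let $(\beta,\alpha)$ be a relative functor between
the images of two objects. A preimage $(\beta,y)$ must satisfy $j'.y=\alpha.j$
and $e'.y=e$. The span $(\alpha.j,e)$ lies in $\cS$ by (POST), and
$s'.\alpha.j=\beta.s.j=u.e$. Since $f'=\pair{j'}{e'}$ is invertible, these
equations have exactly one solution, namely
$y:=f'^{\,-1}.\pair{\alpha.j}e$. It is a monoid morphism by Lemma
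\ref{lem:pb}~(2), and
$$
\alpha=\alpha.(j*i)=j'.y*i'.\beta=y\beta,\qquad
k'.y=t'.\alpha.j=\beta.k .
$$
By \eqref{eq:alpha}, the pair $(\beta,y)$ is a morphism in $\Xmod$.

\emph{It is essentially surjective.} Given an object of $\CatMon$, put
$$
Y:=A\pb I,\qquad e:=p_I,\qquad k:=t.p_A .
$$
By Lemma \ref{lem:pb}, $e$ and $k$ are monoid morphisms and $(k,1_Y)$ and
$(1_Y,e)$ lie in $\cS$. Since $(1_B,1_B)\in\cS$ for every graph, (a$'$) holds.
Transporting all the structure along the isomorphism $q_1=p_A*i:YB\to A$, we may
assume that $A=YB$ and $p_A*i=1$. Precomposing this equation with $1u$ and $u1$
gives $p_A=1u$ and $i=u1$. By Beck's correspondence, the monoid $A$ is induced
by the distributive law $x:=i*p_A$. Applying the monoid morphisms $s$ and $t$ to
$p_A*i=1$ gives $s=u.e*1$ and $t=k*1$, and applying them to $i*p_A=x$ gives
(b$'$).

So the given graph is the graph of the pre-crossed datum $(B,Y,e,k,x)$, and
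$f=\pair{p_A}{p_I}=1$. Proposition \ref{prop:orbits} now gives (c$'$).
Proposition \ref{prop:d} gives (d$'$), and shows that the given composition is
the one which our functor assigns to this datum.
\end{proof}

\begin{remark}
The induction in Proposition \ref{prop:orbits} can be stopped at any stage, and
Proposition \ref{prop:d} involves only $b_2$ and $b_3$. So for each $N\geq3$ the
same proof gives an equivalence between the categories obtained by requiring
$q_n$ and $b_n$ to be invertible only for $n\leq N$.
\end{remark}

\begin{example}
Let $\C$ be the Cartesian monoidal category of sets and let $\cS$ contain all
spans. In a pre-crossed datum, $x(c,y)=(c\triangleright y,c)$ for an action
$\triangleright$ of $B$ on $Y$ by monoid endomorphisms, and
$k(c\triangleright y)\,c=c\,k(y)$. Every map $\theta_g(y,c)=((y,g(c)),c)$ is
bijective, so (c$'$) is automatic. The composition is
$$
d\big((y',k(y)c),(y,c)\big)=(y'y,c).
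$$
Evaluated at $(y,c,y')$, diagram \eqref{eq:peiffer} reads
$\big((k(y)c)\triangleright y'\big)\,y=y\,(c\triangleright y')$. This holds for
all $y,c,y'$ if and only if the Peiffer identity
$(k(y)\triangleright y')\,y=yy'$ holds for all $y,y'$. On the other side of the
equivalence, the invertibility of $q_1$ is the Schreier condition, and by
Proposition \ref{prop:orbits} it implies that of all the $q_n$. Thus Theorem
\ref{thm:main} reduces to Patchkoria's theorem \cite{Patchkoria}.

All components of $\theta$ are invertible also for spans over a fixed set and
for comonoids, in the settings of \cite[Examples 1.2 and 3.3]{BohmII}. The
resulting crossed modules of small categories and of bimonoids are described in
\cite[Examples 3.11 and 3.12]{BohmII}.
\end{example}

\end{document}
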